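\documentclass[11pt,onecolumn]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\half}{\frac{1}{2}}

\begin{document}

\title{Capacity of a Class of Gaussian Relay Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter of power $P$ is heard by $N$ relays through independent unit
Gaussian noises, and the relays, with total power $Q$, reach the receiver
over a Gaussian multiple access channel. We prove that the capacity of this
diamond network is
\[
C=\half\log\left(1+\frac{NPQ}{1+P+Q}\right)
\]
whenever $Q^2<1+P$ and $N$ exceeds a finite threshold, which is given
explicitly for $Q^2\le(1+P)/4$. This is the rate of
``amplify-and-forward''. Hence no block processing at the relays, combined
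with any code at the transmitter, improves on multiplication by a constant.
The cut-set bound is not tight for these networks. The converse rests on a
pair of virtual relays whose noises are matched to the code. As a
corollary, the relays of every capacity-achieving code are asymptotically
linear in their own noise.
\end{abstract}

\section{Introduction with Gaussian Diamond}
\label{sec:intro}

Let a signal $X$ of power $P$ be observed by $N$ relays, and let the
receiver hear only the sum of what the relays send:
\begin{align*}
Y_i&=X+Z_i,\qquad i=1,\ldots,N,\\
Y&=X_1+\cdots+X_N+Z.
\end{align*}
The noises are independent standard Gaussians, and the relays share a total
power $Q$. This is the parallel relay, or diamond, network of Schein and
Gallager~\cite{SG}. How should a relay process a signal that it cannot
decode?

Cover and Kim~\cite{CK} answered this question for a single relay with a
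noiseless link, when the relay's observation is a function of the channel
input and output. In their Gaussian example this requires perfectly
correlated noises. The relay can then hash or compress without
understanding anything, and the cut-set bound is achieved. They pointed to
independent noises as the central difficulty of the subject. There the
cut-set bound can fail, and one needs a converse that covers everything a
relay might do.

Two strategies for the diamond are immediate. If every relay decodes the
message and all transmit coherently, the rate is
\begin{equation}
\label{eq:df}
\half\log\bigl(1+\min\{P,\,NQ\}\bigr).
\end{equation}
If instead every relay sends $X_i=gY_i$ with $g^2=Q/(N(1+P))$, the receiver
sees an ordinary Gaussian channel, and the rate is
\begin{equation}
\label{eq:af}
\half\log(1+\gamma P),\qquad \gamma=\frac{NQ}{1+P+Q}.
\end{equation}
The receiver then does as well as $\gamma$ relays pooling their
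observations.

Amplification looks wasteful. A fraction $1/(1+P)$ of the relay power is
spent on noise, and that noise is passed on to the receiver. The
transmitter could add a layer for the relays to decode and clean, or use a
lattice that lets them discard part of their input. The relays could
quantize or hash long blocks. We show that for a range of networks none of
this helps at all. For example, if $P=1$ and $Q=0.7$, then
\eqref{eq:af} is the exact capacity for every $N\ge1000$, and the cut-set
bound is too large by more than $0.21$ bit.

Here is the idea. What adds coherently at the receiver is the mean $m(X)$
of the relay outputs given the codeword. To carry much information, $m$
must vary quickly with $X$. But the Jacobian $L$ of $m$ also multiplies the
noise of each relay, and so it costs power. To turn this into a bound, we
let an observer see $X+\Delta$ for a small noise $\Delta$. Knowing the relay
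functions, the observer can predict $m(X)$ with error about $L\Delta$, and
this limits the entropy of $Y$. For the bound to be exact, $\Delta$ must be
small in the directions where $L$ is large. Those directions depend on the
codeword, which the observer does not know. We overcome this with two
observations $X+\Delta\pm\Delta'$, each of which has white noise.

\section{Main Result}
\label{sec:main}

A $(2^{nR},n)$ code for the diamond network consists of an encoder
$X^n:\{1,\ldots,2^{nR}\}\to\mathbb{R}^n$, measurable relay functions
$X_i^n=f_i(Y_i^n)$, and a decoder $\hat W(Y^n)$. Each relay may use its
whole received block. With the message $W$ uniformly distributed, the power
constraints are
\[
E|X^n|^2\le nP,\qquad \sum_{i=1}^N E|X_i^n|^2\le nQ,
\]
where $P,Q>0$. The capacity $C$ is the supremum of the rates at which
$\Pr\{\hat W\ne W\}$ can be driven to zero.

\begin{theorem}
\label{thm:main}
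Let $\gamma=NQ/(1+P+Q)$. The capacity of the Gaussian diamond network is
\[
C=\half\log(1+\gamma P)
\]
in each of the following cases:
\begin{enumerate}
\item[(a)] $Q^2<1+P$ and $N\ge N_0(P,Q)$, for a finite $N_0(P,Q)$;
\item[(b)] $Q^2\le(1+P)/4$ and $\gamma\ge150\,(1+Q)\max\{1,P^{-2}\}$.
\end{enumerate}
\end{theorem}

Achievability is \eqref{eq:af}. That scheme gives each relay the power
$Q/N$, so the theorem also holds under equal individual power constraints.

The theorem is an equality at finite $N$, with no error term. Some lower
bound on $\gamma$ is necessary, since \eqref{eq:df} exceeds \eqref{eq:af}
when $\gamma<1$. We do not know whether an upper bound on $Q$ is necessary.

The next section proves the converse, apart from an inequality in one real
variable that is verified in Section~\ref{sec:scalar}. Earlier work is
reviewed in Section~\ref{sec:related}, and two corollaries appear in
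Section~\ref{sec:discuss}.

\section{Proof of the Converse (Virtual Relays)}
\label{sec:converse}

Fix a code, drop the superscript $n$, and use natural logarithms. By Fano's
inequality it suffices to show that $I(X;Y)\le\frac n2\log(1+\gamma P)$.

We use two standard facts. The first is the maximum entropy bound: for a
random vector $S\in\mathbb{R}^n$ and any $c>0$,
\begin{equation}
\label{eq:maxent}
2h(S)\le n\log(2\pi e c)+\frac{E|S|^2}{c}-n.
\end{equation}
For the second, let $G$ be a standard Gaussian vector. Call a square
integrable function $r$ \emph{purely nonlinear} if $Er(G)=0$ and
$E[r(G)G^T]=0$. Then $r(G)$ is uncorrelated with every vector that is
jointly Gaussian with $G$. If $G'$ is standard Gaussian, jointly Gaussian
with $G$, and $E[GG'^T]=\zeta I$, then $E[r(G)\mid G']$ is a purely
nonlinear function of $G'$ and
\begin{equation}
\label{eq:mehler}
E\bigl|E[r(G)\mid G']\bigr|^2\le\zeta^4\,E|r(G)|^2.
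\end{equation}
This holds because conditioning multiplies the Hermite component of degree
$j$ by $\zeta^j$ \cite[Chapter 4]{Janson}.

\medskip
\emph{Normalization.} Put
\[
\delta=\frac1{1+P+Q},\quad \omega=Q\delta,\quad q=\frac{Q^2}{1+P},\quad
w=\frac1\gamma=\frac1{N\omega},\quad \epsilon=w-\frac1N=(1-\omega)w.
\]
Note that $\omega^2/(1-\omega)=q\delta$ and $\omega/(1-\omega)=(Q+q)\delta$.
Divide each $f_i$ by $g$ and divide $Y$ by $Ng$. Then
\[
Y=\frac1N\sum_{i} f_i(X+Z_i)+\sqrt\epsilon\,Z,\qquad
\frac1N\sum_iE|f_i(X+Z_i)|^2\le n(1+P).
\]
Amplify-and-forward is now $f_i(y)=y$. It gives $Y=X+{}$noise of variance
$w$.

\medskip
\emph{The linear part of the relays.} Let $F=\frac1N\sum_i f_i$. For each
codeword $x$, define
\begin{gather*}
m_i=Ef_i(x+G),\qquad m=EF(x+G),\qquad L=E[F(x+G)G^T],\\
r_i(z)=f_i(x+z)-m_i-Lz,\qquad r=\frac1N\sum_i r_i,\qquad
\rho=\frac1N\sum_iE|r_i(G)|^2.
\end{gather*}
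The function $r$ is purely nonlinear, and $E|r(G)|^2\le\rho$ by convexity.
Take a singular value decomposition $L=\sum_{j=1}^n s_j\alpha_j\beta_j^T$
with orthonormal bases $\{\alpha_j\}$ and $\{\beta_j\}$, and put
$u_j=s_j^2$. All these quantities are functions of the codeword. Since
\[
\frac1N\sum_iE|f_i(x+G)|^2=\frac1N\sum_i|m_i|^2+\sum_ju_j+\rho,
\]
the relay power constraint gives
\begin{equation}
\label{eq:power}
E\Bigl[|m|^2+\sum_ju_j+\rho\Bigr]\le n(1+P).
\end{equation}

With $\bar Z=\frac1N\sum_iZ_i$, the output splits as
\[
Y=m+U+\xi,\qquad U=L\bar Z+\sqrt\epsilon\,Z,\qquad
\xi=\frac1N\sum_ir_i(Z_i).
\]
Given $X$, the coordinates $U_j=\alpha_j\cdot U$ are independent centered
Gaussians with variances $b(u_j)$, where
\[
b(u)=\epsilon+\frac uN=w+\frac{u-1}N.
\]
Also $E[\xi\mid X,\bar Z]=E[r(Z_1)\mid X,\bar Z]$. By the independence of
the $Z_i$, and by \eqref{eq:mehler} with $\zeta=N^{-1/2}$, we have, given
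$X$,
\begin{equation}
\label{eq:xi}
E\xi=0,\qquad E[\xi\bar Z^T]=0,\qquad E|\xi|^2=\frac\rho N,\qquad
E\bigl|E[\xi\mid\bar Z]\bigr|^2\le\frac\rho{N^2}.
\end{equation}

\medskip
\emph{The virtual relays.} Let $k\ge2$ and $t$ be parameters, to be chosen
later, such that $v=kw$ satisfies $2v<t<1$. For $u\ge0$ define
\[
y(u)=\max\{u,\tfrac12\},\qquad \theta(u)=\frac u{y(u)},\qquad
\sigma^2(u)=\frac{\theta(u)b(u)+v-w}{y(u)}.
\]
For $u\ge\half$ we have $\sigma^2(u)=\frac1N+(v-\frac1N)/u$, and $\sigma^2$
is increasing on $[0,\half]$. Hence $\sigma^2\le2v<t$.

Let $G_j,G_j'$ be new independent standard Gaussian variables, and set
\[
\Delta=\sum_j\left(\frac{s_j}{y(u_j)}U_j+\sqrt{\frac{v-w}{y(u_j)}}\,G_j\right)\beta_j,
\qquad
\Delta'=\sum_j\sqrt{t-\sigma^2(u_j)}\,G_j'\,\beta_j,
\qquad V=X+\Delta.
\]
Given $X$, the coordinates of $\Delta$ in the basis $\{\beta_j\}$ are
independent with variances $\sigma^2(u_j)$. So each of $\Delta+\Delta'$ and
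$\Delta-\Delta'$ has the distribution $N(0,tI)$, whatever the codeword.

The two virtual relays observe $V\pm\Delta'$ and apply the function
$F_t(z)=EF(z+\sqrt{1-t}\,G)$. This function is finite almost everywhere and
does not depend on the codeword. By \eqref{eq:mehler} with $\zeta=\sqrt t$,
the average of their outputs is
\begin{equation}
\label{eq:mhat}
\hat m=\half\bigl[F_t(V+\Delta')+F_t(V-\Delta')\bigr]=m+L\Delta+\xi',
\qquad E\bigl[|\xi'|^2\bigm|X\bigr]\le t^2\rho.
\end{equation}
Given $X$, the remainder $\xi'$ is centered and uncorrelated with $U$ and
$\Delta$.

\medskip
\emph{Three entropy bounds.} Put
\[
\kappa=\frac{P+w}{P+v},\qquad d=\kappa(v-w)=(1-\kappa)(P+w),\qquad
\phi(z)=z-1-\log z,
\]
and define
\begin{align*}
A(u)&=\frac{b(u)-w}{P+w},\\
B(u)&=\log y+\frac{\sigma^2-v}{P+v}+\phi\left(\frac{t-\sigma^2}{t-v}\right)
+\frac{(1-\kappa\theta)^2b-(1-\kappa)^2w-\kappa^2(v-w)(1-\theta)}{d},\\
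D(u)&=\omega(1-u)+c(u),\qquad
c(u)=\begin{cases}q\delta\,(1-u)^2,&u\le1,\\
(Q+q)\delta\,(\sqrt u-1)^2,&u\ge1.\end{cases}
\end{align*}
In $B(u)$, the functions $y,\theta,\sigma^2,b$ are evaluated at $u$. All
three of $A,B,D$ vanish at $u=1$.

\begin{lemma}
\label{lem:three}
With $h_0=n\log(2\pi e(P+w))$,
\begin{align}
2h(Y)&\le h_0+E\Bigl[\frac{|m|^2-nP}{P+w}+\sum_jA(u_j)+\frac{\rho}{N(P+w)}\Bigr],
\label{eq:A}\\
2h(Y)&\le h_0+E\Bigl[\frac{(1-\kappa)(|m|^2-nP)}{P+w}+\sum_jB(u_j)
+\Bigl(\frac{1+2t}N+\kappa^2t^2\Bigr)\frac\rho d\Bigr],
\label{eq:B}\\
2h(Y|X)&\ge n\log(2\pi ew)-E\Bigl[\sum_jD(u_j)+q\delta\rho\Bigr].
\label{eq:D}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:xi}, $E|Y|^2=E[|m|^2+\sum_jb(u_j)+\rho/N]$. So \eqref{eq:A} is
\eqref{eq:maxent} with $c=P+w$.

For \eqref{eq:B}, note that $\hat m$ is a function of $(V,\Delta')$ and that
$Y$ is a function of $(X,Z_1,\ldots,Z_N,Z)$. Therefore
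\begin{align}
h(Y)&=h(V,\Delta')+h(Y|V,\Delta')-h(V,\Delta'|Y)\notag\\
&\le h(V)+h(\Delta')+h(Y-\kappa\hat m)-h(V,\Delta'|X,Z_1,\ldots,Z_N,Z).
\label{eq:chain}
\end{align}
Only the $G_j$ and $G_j'$ remain random in the last entropy, which equals
\[
\half E\sum_j\left[\log\frac{2\pi e(v-w)}{y(u_j)}
+\log\bigl(2\pi e(t-\sigma^2(u_j))\bigr)\right].
\]
Next, $E|V|^2\le nP+E\sum_j\sigma^2(u_j)$ and
$E|\Delta'|^2=E\sum_j(t-\sigma^2(u_j))$. By \eqref{eq:mhat},
\[
Y-\kappa\hat m=(1-\kappa)m+(U-\kappa L\Delta)+(\xi-\kappa\xi'),
\]
and the three terms are orthogonal given $X$. The coordinate of the second
term along $\alpha_j$ has variance
\[
(1-\kappa\theta(u_j))^2\,b(u_j)+\kappa^2(v-w)\,\theta(u_j).
\]
Given $X$, the vector $\xi'$ depends on $Z_1,\ldots,Z_N$ only through
$\bar Z$. Thus \eqref{eq:xi} and \eqref{eq:mhat} give
$|E[\xi\cdot\xi'\mid X]|\le t\rho/N$, and
\[
E\bigl[|\xi-\kappa\xi'|^2\bigm|X\bigr]\le\Bigl(\frac{1+2t}N+\kappa^2t^2\Bigr)\rho.
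\]
Apply \eqref{eq:maxent} to the first three entropies in \eqref{eq:chain},
with $c=P+v$, $c=t-v$ and $c=d$ respectively. The identities
\[
d=(1-\kappa)^2(P+w)+\kappa^2(v-w),\qquad
\frac{(P+v)d}{v-w}=P+w,\qquad
\frac{(1-\kappa)^2}d=\frac{1-\kappa}{P+w}
\]
then give \eqref{eq:B}.

For \eqref{eq:D}, start from
\[
h(Y|X)=h(\sqrt\epsilon Z)+I(Z_1,\ldots,Z_N;Y|X)
\ge h(\sqrt\epsilon Z)+h(\bar Z)-h(\bar Z|X,Y).
\]
Estimate $\beta_j\cdot\bar Z$ by $a_j\,\alpha_j\cdot(Y-m)$, where
$a_j=\omega\min\{s_j,1\}$. By \eqref{eq:xi} and $N\epsilon=(1-\omega)/\omega$,
the total mean square error is at most
\[
\frac1NE\Bigl[\sum_j\Bigl((1-a_js_j)^2+a_j^2\,\frac{1-\omega}\omega\Bigr)+\omega^2\rho\Bigr].
\]
Expanding separately for $s_j\le1$ and $s_j\ge1$ shows that the $j$th
summand equals $(1-\omega)(1+D(u_j))$. Apply \eqref{eq:maxent} to the error
vector with $c=(1-\omega)/N$, and use $\epsilon/(1-\omega)=w$.
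\end{proof}

\medskip
\emph{Combining the bounds.} Define
\begin{gather*}
\lambda=\frac{(1+Q)\delta}\kappa,\qquad
\nu=\frac{1-\lambda\kappa}{P+w}=\frac{P\delta}{P+w},\\
\nu'=\frac{1-\lambda}{N(P+w)}+\frac\lambda d\Bigl(\frac{1+2t}N+\kappa^2t^2\Bigr)+q\delta,\\
T(u)=(1-\lambda)A(u)+\lambda B(u)+D(u)-\nu(u-1).
\end{gather*}
The number $\nu$ plays the role of the price of relay power.

\begin{lemma}
\label{lem:scalar}
Under either hypothesis of Theorem~\ref{thm:main}, the parameters $k$ and
$t$ can be chosen, depending only on $(N,P,Q)$, so that $\lambda\le1$,
$\nu'<\nu$, and $T(u)\le0$ for all $u\ge0$.
\end{lemma}

Add $1-\lambda$ times \eqref{eq:A} to $\lambda$ times \eqref{eq:B}, and
subtract \eqref{eq:D}. By Lemma~\ref{lem:scalar} and \eqref{eq:power},
\begin{align}
2I(X;Y)-n\log(1+\gamma P)
&\le\nu E\Bigl[|m|^2+\sum_ju_j+\rho-n(1+P)\Bigr]+E\sum_jT(u_j)-(\nu-\nu')E\rho\notag\\
&\le-(\nu-\nu')E\rho\;\le\;0.
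\label{eq:final}
\end{align}
This proves the converse. \qed

\section{Related Work}
\label{sec:related}

The network with two relays was introduced by Schein and
Gallager~\cite{SG,Schein}. Decoding at the relays meets the cut-set bound
when the relay power is small, and amplification approaches it as the relay
power tends to infinity. Gastpar and Vetterli~\cite{GV} studied large
networks and found conditions under which amplification is asymptotically
optimal. The work closest to ours is that of Niesen and
Diggavi~\cite{ND}, who determined the capacity of the symmetric $N$-relay
diamond to within $1.8$ bits, and to within a factor of $14$, using bursty
amplification and the cut-set bound. To our knowledge, the exact capacity of
this network was known only where it equals the cut-set bound.

Bounds below the cut-set bound for Gaussian relaying were obtained by Wu and
\"Ozg\"ur~\cite{WO}, Wu, Barnes, and \"Ozg\"ur~\cite{WBO}, Liu and
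\"Ozg\"ur~\cite{LO}, and El Gamal, Gohari, and Nair~\cite{EGN}. For the
diamond whose second hop consists of noiseless links, see G\"und\"uz, Liu,
and Liu~\cite{GLL} and its references. These bounds leave a gap to the known
achievable rates.

Analog transmission is exactly optimal in two related settings. One is the
Gaussian relay without delay at high relay power~\cite{EHM}, where it meets
the cut-set bound. The other is Gastpar's sensor network~\cite{Gastpar},
where the signal is an i.i.d.\ Gaussian source to be estimated. In our
problem the signal is a codeword, and its distribution is chosen jointly
with the relay functions.

Several ideas in the proof have precedents. Under amplify-and-forward our
$V$ is a degraded version of $Y$, so that \eqref{eq:chain} loses nothing.
This is the principle of the ``smart genie'' of
\cite{AV,MK,SKC}, and $V$ is an auxiliary receiver in the spirit of Gohari
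and Nair~\cite{GN}. Couplings of Gaussian noises appear in the relay
converse of Bai, Wu, and \"Ozg\"ur~\cite{BWO}, and Gaussian smoothing
appears in \cite{LO}. What we add is an auxiliary observation shaped by the
Jacobian of the code, together with the mirrored pair that makes it usable.

\section{Proof of the Scalar Inequality}
\label{sec:scalar}

We now prove Lemma~\ref{lem:scalar}. Put
\[
\eta=\frac{v-1/N}{P+v},\qquad \tau=\frac{v-1/N}{t-v},\qquad a=\frac q{1+Q}.
\]
Then $\eta,\tau>0$, and $q\delta\le a\lambda$ because
$\lambda\ge(1+Q)\delta$. We first show that the following conditions
suffice:
\begin{gather}
2v<t<1,\qquad \lambda\le1,\label{eq:c1}\\
4\eta(1+Q)+q\le1,\label{eq:c2}\\
4\eta+4\tau^2+2a\le1,\label{eq:c3}\\
\frac{2-\kappa}{k-1}+\frac{3a}4\le\frac\kappa2,\label{eq:c4}\\
\frac1N+\frac{1+Q}{k-1}\left(\frac{(1+2t)\omega}{\kappa^2}+\frac{t^2}w\right)+q<\frac P{P+w}.
\label{eq:c5}
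\end{gather}

We have $(1-\lambda)/(P+w)\le\nu\le\delta$ and
$\lambda/d=(1+Q)\delta/(\kappa^2(k-1)w)$. Hence $\nu'$ is at most $\delta$
times the left side of \eqref{eq:c5}, and $\nu'<\nu$.

For $u\ge\half$ we have $\theta=1$, $y=u$ and
$\sigma^2-v=(v-1/N)(1/u-1)$. The terms of $T$ that contain $b(u)-w$ add up
to $\nu(u-1)/N$. Moreover, $NQw=1+P+Q$ gives the identity
\[
\omega+\nu\Bigl(1-\frac1N\Bigr)=(1+Q)\delta\,\frac{P+1/N}{P+w}=\lambda(1-\eta).
\]
Therefore
\begin{equation}
\label{eq:T}
T(u)=\lambda\left[-\phi(u)+\eta\,\frac{(u-1)^2}u
+\phi\Bigl(1+\tau\,\frac{u-1}u\Bigr)\right]+c(u),\qquad u\ge\tfrac12.
\end{equation}
There are three cases.

\begin{enumerate}
\item[1)] \emph{$u=s^2$ with $s\ge1$.} Here $\phi(u)=(s-1)^2+2\phi(s)$ and
$(u-1)^2/u\le4(s-1)^2$. Since $\tau\le\half$ by \eqref{eq:c3}, we also have
$1\le1+\tau(u-1)/u\le s$. So \eqref{eq:T} and \eqref{eq:c2} give
\[
T(u)\le\bigl[(Q+q)\delta-\lambda(1-4\eta)\bigr](s-1)^2
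\le\delta\bigl[q-1+4\eta(1+Q)\bigr](s-1)^2\le0.
\]

\item[2)] \emph{$\half\le u\le1$.} Write $z=1-u$. From the series
$\phi(1-z)=\sum_{j\ge2}z^j/j$ we get $z^2\le2\phi(u)$ and
$\phi(1-\tau z/u)\le4\tau^2\phi(u)$. Also $c(u)\le a\lambda z^2$. So
\eqref{eq:T} and \eqref{eq:c3} give
\[
T(u)\le\lambda\,(-1+4\eta+4\tau^2+2a)\,\phi(u)\le0.
\]

\item[3)] \emph{$0\le u\le\half$.} We compare with $u=\half$. Here
$y=\half$ and $\theta=2u$. The function $\sigma^2$ is increasing and at
least $2(v-w)\ge v$. Hence $A$ and the first three terms of $B$ are at most
their values at $u=\half$. Since $b(u)\le b(\half)\le w$, the last term of
$B$ exceeds its value at $u=\half$ by at most
\[
\frac{[(1-\kappa\theta)^2-(1-\kappa)^2]w-\kappa^2(v-w)(1-\theta)}d
\le(1-\theta)\left[\frac{2-\kappa}{k-1}-\kappa\right].
\]
The linear terms of $T$ contribute
$(\omega+\nu)(\half-u)\le\lambda\kappa(1-\theta)/2$, and
$c(u)-c(\half)\le\frac34a\lambda(1-\theta)$. By \eqref{eq:c4} and case 2),
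\[
T(u)\le T(\tfrac12)+\lambda(1-\theta)\left[\frac{2-\kappa}{k-1}-\frac\kappa2+\frac{3a}4\right]\le0.
\]
\end{enumerate}

It remains to meet conditions \eqref{eq:c1}--\eqref{eq:c5}.

\medskip
\emph{Hypothesis (a).} Fix $P$ and $Q$ with $q<1$. Then
$q\le\sqrt q\le Q$, so $a\le q/(1+q)<\half$. Choose $k\ge9$ and $\ell>2k$
such that
\[
\frac{(1+Q)\omega}{k-1}+q<1,\qquad 4\left(\frac k{\ell-k}\right)^2+2a<1,
\]
and take $t=\ell w$. As $N\to\infty$, the quantities $w$, $t$, $t^2/w$ and
$\eta$ tend to $0$, while $\kappa\to1$ and $\lambda\to(1+Q)\delta<1$. Also
$\tau\le k/(\ell-k)$ and $\frac1{k-1}+\frac{3a}4<\half$. Thus all the
conditions hold for large $N$.

\medskip
\emph{Hypothesis (b).} Take $k=4$ and $t=15w$. The hypothesis says that
$q\le\frac14$ and
\[
w(1+Q)\le\frac1{150}\min\{1,P,P^2\}.
\]
It follows that $Q\le(1+P)/2$. Hence $q\le Q/2$, which gives
$a\le q/(1+2q)\le\frac16$, and $Q+2Q^2\le1+P$, which gives
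$(1+Q)\omega\le\half$. In addition,
\[
t\le\frac1{10},\qquad 1-\kappa\le\frac{3w}P\le\frac1{50},\qquad
\eta(1+Q)\le\frac2{75},\qquad \tau\le\frac4{11},\qquad \frac1N\le w\le\frac1{150}.
\]
The inequality $\lambda\le1$ is equivalent to $1-\kappa\le P\delta$. It
holds because $3w(1+P+Q)\le P^2/25$, so \eqref{eq:c1} is satisfied. The
other four conditions follow from
\[
\frac8{75}+\frac14<1,\qquad
\frac8{75}+\frac{64}{121}+\frac13<0.97,\qquad
\frac{1.02}3+\frac18<0.49,
\]
and
\[
\frac1{150}+\frac{1.2}{6\,(0.98)^2}+\frac{75}{150}+\frac14<0.97<\frac{150}{151}.
\]
This completes the proofs of Lemma~\ref{lem:scalar} and
Theorem~\ref{thm:main}. \qed

\section{Discussion: Amplifying vs.\@ Hashing and Covering}
\label{sec:discuss}

The deterministic relay channel of \cite{CK} has two notable features. Its
capacity is the cut-set bound, and its relay may hash, cover, or do both.
Neither feature survives here.

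\begin{corollary}
In case (b) of Theorem~\ref{thm:main}, and in case (a) for all large $N$,
the cut-set bound exceeds the capacity by at least
$\half\log\bigl(1+Q/(1+P)\bigr)$.
\end{corollary}

\begin{proof}
We return to the original scale. Evaluate the cut-set bound with
$X\sim N(0,P)$ and $X_i=g(X'+Z_i')$, where $(X',Z_1',\ldots,Z_N')$ is an
independent copy of $(X,Z_1,\ldots,Z_N)$. A cut with $j$ relays on the
receiver's side has the value
\[
\half\log(1+jP)+\half\log\left(1+g^2(N-j)\frac{1+NP}{1+jP}\right)
=\half\log\bigl(1+jP+g^2(N-j)(1+NP)\bigr).
\]
The last argument is affine in $j$. It is smallest at $j=0$ when
$Ng^2=Q/(1+P)\le NP/(1+NP)$, which holds in the stated cases. At $j=0$ it
equals $(1+Ng^2)(1+\gamma P)$.
\end{proof}

The gap in the corollary approaches half a bit as $P\to0$ and $Q\to1$.

\begin{corollary}
Under either hypothesis of Theorem~\ref{thm:main}, take any sequence of
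codes whose rates tend to $C$ and whose error probabilities tend to zero.
Then there are vectors $m_i(x)$ and matrices $L(x)$, the latter common to
all relays, such that
\[
\frac1n\sum_{i=1}^NE\bigl|X_i^n-m_i(X^n)-L(X^n)Z_i^n\bigr|^2\to0.
\]
\end{corollary}

\begin{proof}
Fano's inequality and \eqref{eq:final} give $E\rho=o(n)$, because
$\nu-\nu'$ is positive and does not depend on $n$. Now undo the
normalization.
\end{proof}

So the relays of an optimal code must treat their noise linearly, and they
must all do it in the same way. Hashing and quantization are ruled out
unless their nonlinear part carries a vanishing share of the power.

The same accounting explains the condition $Q^2<1+P$. When $N$ is large, a
unit of nonlinear relay power costs about $\delta$. Bound \eqref{eq:D}
allows it to reduce $2h(Y|X)$ by $q\delta$, as it might if the relay outputs
lined up on a lattice. The proof needs the cost to exceed this allowance.
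To go further by this method, one would need to show that many independent
weak relays cannot line up so efficiently.

\section{Concluding Remarks}

A relay that has no memory and knows nothing about the codebook can be
exactly optimal, even when all noises are independent and the cut-set bound
is out of reach. We have shown this for symmetric diamond networks with many
relays and moderate total relay power. The argument does not reach the
network with two relays, larger relay powers, or the single relay with a
noiseless link and independent noise posed in \cite{CK}. It does show that
the capacity of a noisy relay network can be found by comparing an arbitrary
relay function with its own linear part.

\end{document}
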